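\documentclass[aps,pre,twocolumn]{revtex4-1}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\br}{\mathbf{r}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bgam}{\boldsymbol{\gamma}}

\begin{document}

\title{Twisted crystals above SM2 in the phase diagram of hard ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The phase diagram of hard ellipsoids of revolution is usually bounded from above by the SM2 crystal, whose density $0.7707$ has been the highest known for congruent ellipsoids since 2004. We prove that this bound is exceeded on both sides of the diagram. Explicit periodic packings with twisted orientations are denser than SM2 for all $1\!:\!x$-oblates with $x\geq150$ and all $x\!:\!1$-prolates with $x\geq1100$. As $x\to\infty$, their densities tend to $2\pi/[\sqrt3\,(2+\sqrt7)]=0.7808\ldots$ and to $0.7726\ldots$, respectively. Biaxial ellipsoids can exceed $0.7816$. We also prove that these oblates and prolates are denser at equilibrium than close-packed SM2 above a finite reduced pressure, which grows at most logarithmically with $x$.
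\end{abstract}

\maketitle

\section{Introduction}

The first complete phase diagram of hard ellipsoids of revolution (spheroids) was given by Frenkel and Mulder in 1985~\cite{Frenkel85}. Its densest solid was a stretched fcc crystal, with close-packing volume fraction $\pi/\sqrt{18}\approx0.7405$. Bezdek and Kuperberg then showed that congruent ellipsoids can exceed this value, by placing needles in the channels of a sphere packing and applying an affine map~\cite{Bezdek91}. Refinements of their construction reached $0.7585$~\cite{Wills91}. In 2004, Donev et al.\ found a crystal with two particles per cell and density $\varphi_{\rm SM2}\approx0.770732$~\cite{Donev04}. It exists for every $1\!:\!x$-oblate and $x\!:\!1$-prolate with $x\geq\sqrt3$, where $x$ is the ratio of the longest to the shortest axis.

This crystal belongs to the family now called SM2, which has replaced stretched fcc in much of the diagram~\cite{Pfleiderer07,Radu09}. Odriozola obtained SM2 structures from random configurations by replica exchange simulations~\cite{Odriozola12}. He took this as evidence that SM2 gives the maximally achievable density, noting that the alternative would require a further solid-solid transition. The later diagram of Bautista-Carbajal et al.\ has the same upper boundary~\cite{Bautista13}. Jin et al.\ found a 24-particle crystal that improves on SM2 for some mildly biaxial ellipsoids, but its reported density is about $0.758$~\cite{Jin17}. To our knowledge, no packing of congruent ellipsoids of any shape has been shown to exceed $\varphi_{\rm SM2}$.

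Here we construct such packings and determine what they imply at finite pressure. The idea is that a very small rotation of a very anisotropic spheroid acts as a finite shear once the particle is rescaled to a ball. The shear can therefore grow steadily over many particles while the true orientations change very little. The resulting twisted structures gain volume in the bulk and lose it only at widely spaced walls. For oblates, the structure between the walls is modeled on a ball packing in Nil (Heisenberg) geometry, where Szirmai found lattice packings with 14 contacts and density close to $0.7808$~\cite{Szirmai07,Szirmai12}. Those balls are not congruent in the Euclidean sense. What is new here is the passage to congruent Euclidean spheroids, the prolate and biaxial packings, and the consequence for the phase diagram.

Section~\ref{sec:methods} introduces columns of sheared balls and proves the three estimates that we need. Section~\ref{sec:results} constructs the packings and collects the bounds, and Sec.~\ref{sec:concl} concludes. All results are analytical and refer to exact ellipsoids.

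\section{Models and methods}\label{sec:methods}

\subsection{Columns of sheared balls}

We write points as $(\br,z)$, with $\br=(r_1,r_2)$ horizontal. Two bodies overlap if their interiors meet. The sheared ball with center $(\bc,\zeta)$ and tilt $\bg\in\mathbb{R}^2$ is the set $F\leq1$, where
\begin{equation}\label{ball}
F(\br,z)=|\br-\bc|^2+\big[z-\zeta-\bg\cdot(\br-\bc)\big]^2 .
\end{equation}
It is an ellipsoid of volume $4\pi/3$, and its horizontal projection is the unit disk around $\bc$. The \emph{column} $(\bc,\zeta,\bg)$ consists of this body and its vertical translates by all even integers. These do not overlap, because the bracket in Eq.~(\ref{ball}) lies in $(-1,1)$ at interior points. A periodic arrangement of nonoverlapping columns, with horizontal area $A$ per column, has density
\begin{equation}\label{dens}
\varphi_0=\frac{2\pi}{3A}.
\end{equation}

For two columns $(\bc,\zeta,\bg)$ and $(\bc',\zeta',\bg')$, put $\bd=\bc'-\bc$ and $\bgam=(\bg'-\bg)/2$, and define their offset as
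\begin{equation}\label{offset}
\Delta=\zeta'-\zeta-\tfrac12(\bg+\bg')\cdot\bd .
\end{equation}
They clearly do not overlap if $|\bd|\geq2$. \emph{They also do not overlap if $\Delta$ is an odd integer and, for some $0\leq m<1$,}
\begin{equation}\label{crit}
|\bd|^2+\frac{(1+m|\bgam\cdot\bd|)^2}{1+(1-m^2)|\bgam|^2}\geq\frac{4}{1-m^2}.
\end{equation}

The proof uses a convex combination of the two quadratic functions, as in the method of Perram and Wertheim~\cite{Perram85}. Choose one body from each column, with functions $F$ and $F'$. This changes $\Delta$ by an even integer, so $|\Delta|\geq1$. Place the horizontal origin at $(\bc+\bc')/2$. The brackets in $F$ and $F'$ then differ by $\Delta+2\bgam\cdot\br$. Let $\mu=\pm m$, and set
\begin{equation*}
K=\frac{1-m^2}{4},\quad \bu=\br+\frac{\mu\bd}{2},\quad B=\Delta-\mu\,\bgam\cdot\bd .
\end{equation*}
Completing the squares in $\br$ and in $z$ gives
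\begin{align}
\tfrac{1+\mu}{2}F+\tfrac{1-\mu}{2}F'
&\geq K|\bd|^2+|\bu|^2+K(B+2\bgam\cdot\bu)^2\nonumber\\
&\geq K\left[|\bd|^2+\frac{B^2}{1+4K|\bgam|^2}\right].\label{convex}
\end{align}
The second step is the Cauchy-Schwarz inequality applied to $B=(B+2\bgam\cdot\bu)-2\bgam\cdot\bu$. We choose the sign of $\mu$ so that $|B|\geq1+m|\bgam\cdot\bd|$. By Eq.~(\ref{crit}), the last line of Eq.~(\ref{convex}) is then at least 1. Hence no point has both $F<1$ and $F'<1$, as claimed.

As a check, take $\bc=(\sqrt3\,(j+k/2),kh)$, $\zeta=k$, and $\bg=((-1)^k/\sqrt3,0)$, for integers $j$ and $k$. All offsets between neighbors are odd. Within a row, Eq.~(\ref{crit}) holds with $m=0$. Between rows, $|\bgam|^2=1/3$ and $|\bgam\cdot\bd|=1/2$, and $m=1/10$ allows $h=1.56890\ldots$ Equation~(\ref{dens}) gives $\varphi_0\approx0.77073$, which recovers the density of Donev et al.

\subsection{From sheared balls to congruent ellipsoids}

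Sheared balls with different tilts are in general not congruent. In Refs.~\cite{Bezdek91,Donev04}, an affine stretch is chosen so that two kinds of ellipsoid end up exactly congruent. We have many kinds, so we give up a small and controlled amount of volume.

\emph{Consider a periodic arrangement of nonoverlapping columns with density $\varphi_0$ and all $|\bg|\leq G$. If $x^2>1+G^2$, there is a periodic packing of congruent $1\!:\!x$-oblates with density}
\begin{equation}\label{transfer}
\varphi=\lambda\varphi_0,\qquad \lambda=\left(1-\frac{G^2}{x^2-1}\right)^{1/2}.
\end{equation}
\emph{If all tilts are parallel to the $r_1$ axis, the same holds for ellipsoids with axes in the ratio $x\!:\!x'\!:\!1$, for any $1\leq x'\leq x$. This includes $x\!:\!1$-prolates.}

To prove this, apply the map $(r_1,r_2,z)\mapsto(\lambda x\,r_1,\lambda x' r_2,z)$ to the whole arrangement, with $x'=x$ for oblates. It preserves the density and creates no overlaps. For oblates the map commutes with horizontal rotations. In both cases, therefore, we may examine a single body with $\bg=(g,0)$.

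Its image has one semiaxis $\lambda x'$. The other two, $\sigma_1\geq\sigma_2$, are the singular values of the matrix with rows $(\lambda x,0)$ and $(g,1)$. Thus
\begin{equation}
\sigma_1\sigma_2=\lambda x,\qquad \sigma_1^2+\sigma_2^2=\lambda^2x^2+1+g^2 .
\end{equation}
For $|g|=G$ the solution is $\sigma_1=x$ and $\sigma_2=\lambda$, since $(x^2-1)(1-\lambda^2)=G^2$. Lowering $|g|$ lowers the sum of squares at fixed product, so $\sigma_2\geq\lambda$ whenever $|g|\leq G$. Also $\sigma_1\geq\lambda x$, which is the length of the first row. Each image thus contains a concentric ellipsoid with semiaxes $\lambda x$, $\lambda x'$, and $\lambda$ along the same principal directions. We take these congruent ellipsoids as the particles. Each fills a fraction $\lambda^3xx'/(\lambda^2xx')=\lambda$ of the body containing it, which proves Eq.~(\ref{transfer}).

\subsection{Isobaric-isothermal ensemble}

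A standard free-volume argument turns a packing into a statement about equilibrium. Consider $N$ spheroids of volume $v_e$ and aspect ratio $x$ in a cubic box, with hard or periodic walls. The volume $V$ has weight $e^{-\beta PV}Q_N(V)\,dV$. Here $Q_N$ is the configurational integral, including the factor $1/N!$ and with the orientational measure normalized to one. We write $p=\beta Pv_e$ and $\varphi=Nv_e/V$.

\emph{Suppose the spheroid has a periodic packing of density $\varphi_*$. Fix $0<\varphi_1<\varphi_2$ and $0<\delta\leq1$ with $(1+\delta)^3\varphi_2<\varphi_*$. Then, for $p>\varphi_1$ and all large $N$,}
\begin{equation}\label{prob}
{\rm Prob}(\varphi\leq\varphi_1)\leq\frac{p}{p-\varphi_1}
\left[\frac{96\,e\,x^2}{\varphi_1\delta^5}\,
e^{-p\left(\frac1{\varphi_1}-\frac1{\varphi_2}\right)}\right]^N\!\!.
\end{equation}

For the proof, let $V_i=Nv_e/\varphi_i$. Let $E$ be the particle, centered at the origin, with shortest semiaxis 1. Dilate the packing by $1+\delta$ and regard its members as cells. Their number density exceeds $\varphi_2/v_e$. For large $N$, every cube with $V\geq V_2$ therefore contains $N$ of them.

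A rotation through an angle at most $\alpha=\delta/(2x)$ moves each point of $E$ by at most $\delta/2$. Since $E$ is convex and contains the unit ball, the rotated particle lies in $(1+\delta/2)E$. It stays in its cell under any further translation by a vector in $(\delta/2)E$. The allowed axis directions have measure at least $1-\cos\alpha\geq\alpha^2/3$. The $N!$ assignments of particles to cells cancel the factor $1/N!$, so
\begin{equation*}
Q_N(V)\geq\left(\frac{v_e\delta^5}{96x^2}\right)^N\qquad(V\geq V_2).
\end{equation*}
Ignoring all exclusions gives the upper bound
\begin{equation*}
Q_N(V)\leq\left(\frac{eV}{N}\right)^N\leq\left(\frac{e\,v_e}{\varphi_1}\right)^Ne^{\varphi_1(V-V_1)/v_e}.
\end{equation*}
We multiply both bounds by $e^{-\beta PV}$, and integrate the upper one over $V\geq V_1$ and the lower one over $V\geq V_2$. The quotient is Eq.~(\ref{prob}).

\section{Results}\label{sec:results}

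Equation~(\ref{offset}) shows why twisting helps. With an odd offset, each column bulges into the waists of its neighbor. If all tilts are equal, however, the three offsets around a triangle of columns add up to zero, so they cannot all be odd. A circulation of $\bg$ around the triangle removes this frustration, at the cost of the term $|\bgam|^2$ in Eq.~(\ref{crit}). SM2 produces the circulation by alternating two tilts. The following patterns produce it more cheaply.

We begin with oblates. Let $\mathbf{e}_1=(d,0)$ and $\mathbf{e}_2=(d/2,h)$, with $h=\sqrt3\,d/2$, span a triangular lattice. For integers $i$ and $j$, place a column with
\begin{equation}\label{twist}
\begin{gathered}
\bc=i\mathbf{e}_1+j\mathbf{e}_2,\qquad \zeta=ij+i+j,\\
\bg=\omega\,(-c_2,c_1),\qquad \omega=\frac{2}{\sqrt3\,d^2}.
\end{gathered}
\end{equation}
The tilt is azimuthal and grows linearly with the distance from the origin, so the pattern is a double twist. For two such columns, $\frac12(\bg+\bg')\cdot\bd=\omega(c_1c_2'-c_2c_1')=ij'-ji'$. The nearest-neighbor steps $(1,0)$, $(0,1)$, and $(1,-1)$ from $(i,j)$ thus have offsets
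\begin{equation*}
\Delta=2j+1,\qquad \Delta=1,\qquad \Delta=2j-1,
\end{equation*}
respectively, and all are odd. For each of these steps, $\bgam\cdot\bd=0$ and $|\bgam|^2=\omega^2d^2/4=1/(3d^2)$. With $m=0$, Eq.~(\ref{crit}) reduces to $3d^4-8d^2-4\geq0$. We take the case of equality,
\begin{equation}\label{dval}
d^2=\frac{4+2\sqrt7}{3}=3.097167\ldots
\end{equation}
All other pairs of columns have $|\bd|\geq\sqrt3\,d>2$, so there are no overlaps. By Eq.~(\ref{dens}), with $A=\sqrt3\,d^2/2$, the density is
\begin{equation}\label{phiO}
\varphi_O=\frac{2\pi}{\sqrt3\,(2+\sqrt7)}=0.780842\ldots
\end{equation}

The bodies in this arrangement are the images of the unit ball under the maps $(\br,z)\mapsto(\br+\bc,\,z+\zeta+2l+\bg\cdot\br)$, with $l$ an integer. These maps form a lattice in the Heisenberg group. The arrangement is therefore a Nil packing of the kind studied by Szirmai~\cite{Szirmai07,Szirmai12}, and we claim no novelty for it as such. Its tilts are unbounded, so Eq.~(\ref{transfer}) does not yet apply.

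To bound them, we cut out a finite bundle and repeat it, much as blue phases are built from double-twist cylinders separated by defects~\cite{Wright89}. Keep the $3n^2+3n+1$ columns with $|i|,|j|,|i+j|\leq n$. Their positions fill a regular hexagon of circumradius $nd$, so we may take
\begin{equation*}
G^2=(\omega nd)^2=\frac{4n^2}{3d^2}<0.431\,n^2 .
\end{equation*}
Translate this bundle, tilts included, over the triangular superlattice generated by
\begin{equation}
\bt=(d/2,\;2nh+w),\qquad w=\sqrt{4-d^2/4}\approx1.796,
\end{equation}
and by the rotation of $\bt$ through $60^\circ$.

Columns in different bundles then have $|\bd|\geq2$. Indeed, the top row of a bundle and the bottom row of its translate by $\bt$ are a distance $w$ apart and are staggered by $d/2$. This gives $|\bd|^2\geq w^2+d^2/4=4$. Any other two rows, one from each of these bundles, are at least $w+h>2$ apart. The other five adjacent bundles follow by sixfold symmetry. The remaining bundles have centers at distance at least $\sqrt3\,|\bt|>3nd+\sqrt3\,w$, which exceeds $2nd+2$.

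The supercell has area $\sqrt3\,|\bt|^2/2$, where
\begin{align*}
|\bt|^2/d^2&=3n^2+n\sqrt{48/d^2-3}+4/d^2\\
&<3n^2+3.536\,n+1.292 .
\end{align*}
Equations~(\ref{dens}) and (\ref{transfer}) now give our first result. \emph{For every integer $n\geq1$ with $0.431\,n^2<x^2-1$, congruent $1\!:\!x$-oblates have a periodic packing with}
\begin{equation}\label{oblate}
\varphi>\varphi_O\,\frac{3n^2+3n+1}{3n^2+3.536\,n+1.292}\sqrt{1-\frac{0.431\,n^2}{x^2-1}} .
\end{equation}
For $n=20$ and $x\geq150$, the fraction exceeds $0.99134$ and the root exceeds $0.99616$. Hence $\varphi>0.7711>\varphi_{\rm SM2}$. Choosing $n$ of order $x^{2/3}$ gives $\varphi\geq\varphi_O-O(x^{-2/3})$.

For prolates the tilts must be parallel, so we replace the double twist by a single one. Set
\begin{equation}\label{ab}
a=1.4898,\qquad b=0.90976,
\end{equation}
and let $L\geq3$ be odd. Define $\tau_k=|k|-L/2$ for $|k|\leq L$, and extend this sequence with period $2L$. Each $2\tau_k$ is an odd integer, and $\tau_{k+1}-\tau_k=\pm1$. It follows that $q_k=(\tau_k+\tau_{k+1})/2$ is an integer. The sequence turns at the multiples of $L$, which we call walls.

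Row $k$ lies at $r_2=y_k$, with $y_0=0$. The spacing $y_{k+1}-y_k$ is 1 if $k$ or $k+1$ is a wall, and $b$ otherwise. The columns of this row are
\begin{equation}\label{chol}
\bc=(ja,y_k),\qquad \bg=(\tau_k/a,0),\qquad \zeta=\zeta_k,
\end{equation}
where $j\equiv k \pmod 2$, $\zeta_0=0$, and $\zeta_{k+1}=\zeta_k+q_k+1$. The $q_k$ add up to zero over a period, so $\zeta_{k+2L}=\zeta_k+2L$ and the arrangement is periodic. After stretching, the long axes rotate slightly from row to row, as in a cholesteric. The handedness reverses at each wall.

Since $2a>2$ and $3b>2$, only two kinds of pairs can have $|\bd|<2$. The first kind lies in rows $k$ and $k+1$, with $j'=j\pm1$. Its offset is $\Delta=q_k+1\mp q_k$, which is odd. Moreover, $|\bd|^2\geq a^2+b^2$, $|\bgam|=1/(2a)$, and $|\bgam\cdot\bd|=1/2$. Equation~(\ref{crit}) holds with $m=0.12$, because
\begin{align*}
a^2+b^2+\frac{1.06^2}{1+0.9856/(4a^2)}&>3.04716+1.01132\\
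&>4.05845>\frac{4}{0.9856}.
\end{align*}

The second kind lies in rows $k-1$ and $k+1$, with $j'=j$. If $k$ is a wall, then $|\bd|=2$. Otherwise $\Delta=q_{k-1}+q_k+2=2\tau_k+2$ is odd, $|\bd|\geq2b$, $|\bgam|=1/a$, and $\bgam\cdot\bd=0$. Equation~(\ref{crit}) holds with $m=0$, because
\begin{equation*}
4b^2+\frac{a^2}{1+a^2}>3.31065+0.68939>4 .
\end{equation*}
Thus there are no overlaps.

The area per column is $A=2a[b+2(1-b)/L]$, and $2(1-b)/b<0.199$. The tilts are bounded by $G=L/(2a)$, so $G^2<0.113\,L^2$. Equations~(\ref{dens}) and (\ref{transfer}) give our second result. \emph{For every odd $L\geq3$ with $0.113\,L^2<x^2-1$, congruent $x\!:\!1$-prolates have a periodic packing with}
\begin{equation}\label{prolate}
\varphi>\varphi_P\,\frac{L}{L+0.199}\sqrt{1-\frac{0.113\,L^2}{x^2-1}},
\end{equation}
\emph{where $\varphi_P=\pi/(3ab)=0.77263\ldots$ The same bound holds for all $x\!:\!x'\!:\!1$-ellipsoids with $1\leq x'\leq x$.}

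For $L=129$ and $x\geq1100$, the fraction exceeds $0.99845$ and the root exceeds $0.99922$. Hence $\varphi>0.7708>\varphi_{\rm SM2}$, whatever the intermediate axis. Choosing $L$ of order $x^{2/3}$ gives $\varphi\geq\varphi_P-O(x^{-2/3})$.

Biaxial ellipsoids can go somewhat beyond $\varphi_O$ if we add the channel-filling idea of Bezdek and Kuperberg~\cite{Bezdek91}. The lattice triangles of Eq.~(\ref{twist}) have circumradius $d/\sqrt3>1$, so each contains an empty vertical channel. Each unit disk overlaps six others, and there are no triple overlaps. The uncovered fraction of the plane is therefore
\begin{equation}
\kappa=1-\frac{\pi-6\theta+3\sin2\theta}{\sqrt3\,d^2/2},\qquad\cos\theta=\frac d2 .
\end{equation}
The numerator is less than $2.67951$ and the denominator exceeds $2.68222$, so $\kappa>0.001$. Let $\varphi_n$ and $\kappa_n$ be the density and the uncovered fraction of the periodic array of bundles, before stretching. The bundles occupy all but a fraction $O(1/n)$ of the plane. Hence $\varphi_n\to\varphi_O$ and $\kappa_n\to\kappa$.

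Fix $n$ and stretch this array by $D={\rm diag}(s^2,s,1)$, with $s$ large. If $S$ is the shear $z\mapsto z+\bg\cdot\br$, the semiaxes of the corresponding stretched body are the singular values of $DS=(DSD^{-1})D$. The matrix $DSD^{-1}$ is within $G/s$ of the identity in operator norm. Each stretched body thus contains an ellipsoid with semiaxes $(1-G/s)(s^2,s,1)$. These ellipsoids form a host packing, whose density tends to $\varphi_n$ as $s\to\infty$.

Now take a second copy of this packing. Rotate it so that the directions stretched by $s^2$, $s$, and 1 lie along $z$, $r_1$, and $r_2$, respectively. Keep only those of its particles that lie entirely inside the channels of the host. Together with the host, they form a packing of congruent ellipsoids.

Under $D^{-1}$, the channels have cross sections independent of $s$, bounded by circular arcs. The particles and unit cells of the second copy have horizontal diameter $O(1/s)$ in the same frame. The loss at the channel boundaries thus vanishes as $s\to\infty$, and the total density tends to $\varphi_n(1+\kappa_n)$. Letting $n$ grow gives our third result. \emph{The maximal packing density of $s^2\!:\!s\!:\!1$-ellipsoids satisfies}
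\begin{equation}\label{biaxial}
\liminf_{s\to\infty}\varphi_{\max}\geq(1+\kappa)\,\varphi_O>0.7816 .
\end{equation}

\begin{table}
\caption{Lower bounds on the maximally achievable density from Eqs.~(\ref{oblate}), (\ref{prolate}), and (\ref{biaxial}), rounded down. The best earlier value for every row is $\varphi_{\rm SM2}\approx0.77073$~\cite{Donev04}.}\label{Table1}
\begin{ruledtabular}
\begin{tabular}{lccc}
shape & $x$ & parameter & $\varphi$ \\
\hline
prolate & $\to\infty$ & $L\to\infty$ & 0.7726 \\
prolate & $10^4$ & $L=561$ & 0.7722 \\
prolate & 3000 & $L=251$ & 0.7717 \\
prolate & 1100 & $L=129$ & 0.7708 \\
\hline
oblate & 150 & $n=20$ & 0.7711 \\
oblate & 300 & $n=33$ & 0.7746 \\
oblate & 1000 & $n=74$ & 0.7780 \\
oblate & $10^4$ & $n=345$ & 0.7802 \\
oblate & $\to\infty$ & $n\to\infty$ & 0.7808 \\
\hline
biaxial, $x\!:\!\sqrt{x}\!:\!1$ & $\to\infty$ & $n\to\infty$ & 0.7816 \\
\end{tabular}
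\end{ruledtabular}
\end{table}

Table~\ref{Table1} collects the bounds. In the diagrams of Refs.~\cite{Odriozola12,Bautista13}, the line of maximal density is flat for $x\geq\sqrt3$. The true line lies above this plateau at both ends. There is no conflict with the simulation data of those works, which concern $x\leq5$ and at most 120 particles. At the thresholds in the table, our unit cells contain 1261 oblates and 258 prolates.

The added region of the diagram is reached at finite pressure. By Eq.~(\ref{prob}), the probability of $\varphi\leq\varphi_1$ decays exponentially with $N$ as soon as
\begin{equation}\label{pressure}
\beta Pv_e>\frac{\varphi_1\varphi_2}{\varphi_2-\varphi_1}\,\ln\frac{96\,e\,x^2}{\varphi_1\delta^5}.
\end{equation}
All oblates with $x\geq150$ and all prolates with $x\geq1100$ have $\varphi_*>0.7708$. For all of them we may take $\varphi_1=0.77075$, $\varphi_2=0.77078$, and $\delta=5\times10^{-6}$. This gives our last result. \emph{For these shapes, in the thermodynamic limit, the equilibrium density exceeds $\varphi_{\rm SM2}$ at every reduced pressure $\beta Pv_e$ above a threshold that is $O(\ln x)$.}

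The threshold improves when $\varphi_*$ is larger. For $1\!:\!1000$-oblates, take $\varphi_1=0.771$, $\varphi_2=0.777$, and $\delta=4\times10^{-4}$. Equation~(\ref{pressure}) then holds for $\beta Pv_e\geq6000$. Thus a solid branch that ends at $\varphi_{\rm SM2}$, as the SM2 branch does in the current diagrams, must give way to another state at a finite pressure.

\section{Conclusions}\label{sec:concl}

The value $0.7707$ is not the maximal density of congruent ellipsoids, and it is exceeded by both oblate and prolate spheroids. Double-twisted bundles of oblates surpass it for $x\geq150$ and approach $0.7808$. Singly twisted stacks surpass it for every ellipsoid with $x\geq1100$, prolates included, and approach $0.7726$. Filling the channels of the double-twisted structure gives more than $0.7816$ for biaxial particles. For these spheroids, equilibrium states denser than close-packed SM2 exist at finite pressure. At large anisotropy, this disproves the optimality of that crystal suggested in Ref.~\cite{Odriozola12}.

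We have not shown that the new packings are optimal, that the denser equilibrium state has their structure, or that it appears through a sharp transition. The thresholds 150 and 1100 are only sufficient, since we did not relax the walls or use the free space around weakly tilted particles. The smallest aspect ratio at which a spheroid packs more densely than SM2 remains unknown.

\end{document}
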